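\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
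\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Segre class computation in arbitrary ambient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subscheme of a variety $Y$. Harris and Helmer computed the pushforward of the Segre class $s(X,Y)$ to a smooth projective toric variety by counting solutions of zero-dimensional systems. We give a closed formula of this kind in the integral Chow group of every toric variety, in every characteristic. We then remove the toric hypothesis. In characteristic zero, for any scheme $T$ containing $X$, including $X$ itself, finitely many counts determine $s(X,Y)$ up to numerical equivalence on $T$, and no finite list of such counts determines more. Over $\CC$, counting computes Segre classes in $A_*(T)_\QQ$ exactly when this space is finite-dimensional. As an application we obtain intersection products in arbitrary smooth varieties.
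\end{abstract}

\maketitle

\section{Introduction}

The Segre class $s(X,Y)$ of a closed subscheme $X$ of a variety $Y$ accounts for excess intersection in the theory of Fulton and MacPherson \cite{Ful}. Multiplicities, polar degrees and characteristic classes of singular varieties can all be expressed through it. The class lies in $A_*(X)$. The usual algorithms return its image in the Chow group of an ambient variety $T$, and they find this image by counting solutions of zero-dimensional polynomial systems. In this paper we determine for which $T$ this can be done.

The case $Y=T=\PP^n$ is due to Aluffi \cite{Alu}, with later algorithms by Eklund, Jost and Peterson \cite{EJP} and Helmer \cite{Hel16}. Moe and Qviller \cite{MQ} and Helmer \cite{Hel17} treated smooth toric $Y=T$, and Harris \cite{Har} treated any subvariety $Y$ of $T=\PP^n$. The most general result we know is that of Harris and Helmer \cite[Theorems 3.6 and 3.13]{HH}, in which $Y$ lies in a smooth projective toric variety $T$. Their counts are dimensions of explicit algebras when $T$ is a product of projective spaces \cite[Theorem 3.5]{HH}. For general toric $T$ they first require a saturation in the Cox ring \cite[Remark 3.12]{HH}.

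We extend this result in three steps.
\begin{enumerate}
\item For \emph{every toric variety} $T$, we give a closed formula for $s(X,Y)$ in the integral Chow group $A_*(T)$, torsion included (Theorem \ref{thm:toric}). Here $T$ may be singular, non-simplicial, non-projective or non-complete, and the characteristic is arbitrary. No saturation is needed.
\item For \emph{every scheme} $T$ in characteristic zero, a finite list of linear systems depending only on $T$ gives counts that determine $s(X,Y)$ in the group $N_*(T)$ of cycles modulo numerical equivalence (Definition \ref{def:num} and Theorem \ref{thm:main}). Only $X$, and not $Y$, has to lie in $T$, so one may take $T=X$.
\item This is \emph{optimal}: no finite list of such counts works in a larger quotient of $A_*(T)$ (Corollary \ref{cor:optimal}). We have $N_*(T)=A_*(T)$ for all spherical varieties and Schubert varieties. Over $\CC$, the equality holds with rational coefficients if and only if $A_*(T)_\QQ$ is finite-dimensional. For smooth projective $T$ it holds integrally if and only if $A_*(T)$ is free of finite rank (Theorem \ref{thm:chow}).
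\end{enumerate}

Several ingredients are taken from earlier work. The relation between Segre classes and Vogel cycles is van Gastel's \cite{vG}, and we count with spaces of rational functions as Kaveh and Khovanskii do \cite{KK}. Degeneration along a general one-parameter subgroup, with tropical rules for the multiplicities, appears in \cite{FS,DFS,Kat}. Our contribution to that method is to write each multiplicity as a difference of two solution counts over the ground field. On a smooth complete variety, Sottile \cite{Sot} recovers the numerical class of a subvariety from its intersections with a basis of cycles, which need not move. We obtain actual counts by splitting bundles on a birational model, as in the theorem of Molcho, Pandharipande and Schmitt that divisors generate the rational b-Chow ring \cite{MPS}. Theorem \ref{thm:chow} uses the method of Bloch and Srinivas \cite{BS}; compare \cite{Jan,Tot}.

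The formula in (1) is explicit, but its systems have large degree, and we claim no gain in running time where \cite{HH} applies. The list in (2) is constructed from resolutions of singularities and generators of their numerical groups, and we do not give an algorithm to find it for every $T$. In characteristic $p>0$ we prove (2) only after inverting $p$.

\subsection{Examples}
The following examples over $\CC$ correspond to the three steps.

\subsubsection{Torsion}
\begin{example}[Lines on a singular cubic]\label{ex:cubic}
The surface $T=\{xyz=w^3\}\subset\PP^3$ is toric, with torus coordinates $x/w$, $y/w$ and rays $(2,-1)$, $(-1,2)$, $(-1,-1)$. The rays correspond to lines $\ell_1,\ell_2,\ell_3$, whose differences have order three in $A_1(T)\cong\ZZ\oplus\ZZ/3$. Take $Y=T$ and $X=\ell_1=\{x=w=0\}$. Let $Y_{a,b}$ be cut out in $Y\setminus X$ by $a$ general planes and $b$ general planes through $\ell_1$.

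To find the coefficient of $\ell_1$ in the class of $\overline{Y_{0,1}}$, Theorem \ref{thm:toric} solves
\[
u^2=c\,t^{R},\qquad \lambda_0t+\lambda_1u=\epsilon,\qquad tu\ne0,
\]
with $R$ large and $c,\lambda_0,\lambda_1$ general. There are $R$ solutions for $\epsilon=1$ and $R-2$ for $\epsilon=0$, so the coefficient is $2$. For the other two rays $u^2$ is replaced by $u^{-1}$, and both counts are $R+1$. Thus $[\overline{Y_{0,1}}]=2\ell_1$. A plane section has class $3\ell_1$, and $Y_{2,0},Y_{1,1},Y_{0,2}$ consist of $3,2,0$ points. The theorem gives
\[
s(\ell_1,T)=(3\ell_1-2\ell_1)+(-3+2\cdot2-0)[pt]=\ell_1+[pt].
\]
The three classes $s(\ell_i,T)$ are distinct, although they agree in $\PP^3$ and have the same intersection numbers with all line bundles.
\end{example}

\subsubsection{The class on $X$ itself}
\begin{example}[A quadric with an embedded line]
Let $\{q=0\}\subset Y=\PP^3$ be a smooth quadric containing the line $\ell=\{x=y=0\}$, and let $\ell'$ be a line of the other ruling. Let $X$ have ideal $\langle qx,qy\rangle$. On a general cubic surface, $X$ cuts out a curve of class $3\ell+3\ell'$. On a general plane through $\ell$ it cuts out a curve of class $2\ell+\ell'$. By Proposition \ref{prop:segre},
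\[
\{s(X,\PP^3)\}_1=(2\ell+\ell')-(3\ell+3\ell')=-\ell-2\ell'\in A_1(X).
\]
The pushforward to $\PP^3$ retains only the degree $-3$. Proposition \ref{prop:vogel} recovers both coefficients from systems whose solutions lie outside $X$.
\end{example}

\subsubsection{A class that counting misses}
\begin{example}[Enriques surfaces]
The canonical class of an Enriques surface $T$ has order two. By Theorem \ref{thm:blind}, for any finite list of counts there are effective divisors $X_1,X_2$ on which all the counts agree and whose difference is the canonical class. Then $s(X_1,T)\ne s(X_2,T)$. So counting detects the torsion of Example \ref{ex:cubic}, but not torsion on a smooth projective variety.
\end{example}

Section \ref{sec:background} fixes notation and expresses Segre classes through polar and Vogel cycles. Section \ref{sec:main} contains the two counting formulas, first for toric varieties and then in general. Section \ref{sec:scope} proves optimality, and Section \ref{sec:intersection} treats intersection products.

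\section{Background}\label{sec:background}

\subsection{Notations and conventions}
The field $k$ is algebraically closed. We write $p$ for its characteristic exponent, so $p=1$ in characteristic zero. Schemes are separated and of finite type over $k$, and varieties are integral. The group of $d$-cycles on $T$ is $Z_d(T)$, and $\{\,\cdot\,\}_d$ is the $d$-dimensional part of a class. For a finite scheme $W$ we put $\#W=\dim_k\OO(W)$, so solutions are counted with multiplicity.

We take $Y$ to be a variety of dimension $r$ and $X\ne Y$ a closed subscheme. A pure-dimensional $Y$ reduces to its components by \cite[Lemma 4.2]{Ful}, and the remaining case $s(Y,Y)=[Y]$ is covered by Propositions \ref{prop:toric} and \ref{prop:tests}.

A \emph{linear system} on a variety is a nonzero finite-dimensional space of rational functions. Sums and products of such spaces are taken in the function field. A finite-dimensional space of functions is \emph{free} on an affine scheme if its elements are regular there and have no common zero.

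The length of the fibres of a morphism is a constructible function. Hence a count depending on parameters has a general value, and we may find it by choosing the parameters one after another.

\begin{lemma}\label{lem:general}
Let $Z$ be a pure-dimensional scheme. For $i=1,\dots,j$, let $s_i$ be a general element of a finite-dimensional space of sections generating a line bundle on $Z$. Their common zero scheme $Z'$ is empty or of pure codimension $j$, and
\[
[Z']=\dv(s_1)\cdots\dv(s_j)\cdot[Z].
\]
Moreover $Z'$ meets a locally closed subset of dimension $l$, given in advance, in dimension at most $l-j$.
\end{lemma}
\begin{proof}
A general section vanishes at none of the associated points of $Z$ and at none of the generic points of the subset. Apply \cite[Lemma 1.7.2]{Ful} and induct on $j$.
\end{proof}

\subsection{Counting on curves}
Let $C$ be an affine scheme of pure dimension one, possibly empty. A \emph{branch} $\xi$ of $C$ is a closed point of the smooth projective model of a reduced irreducible component. We write $\mathfrak m_\xi$ for the geometric multiplicity of that component. Given a morphism $C\to U$, the branch has a \emph{center} in $U$ if the induced rational map is defined at $\xi$. For a nonzerodivisor $\theta\in\OO(C)$, \cite[Lemma 1.7.2 and Example 1.2.3]{Ful} give
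\begin{equation}\label{eq:length}
\#\{\theta=0\}=\sum_{\xi\text{ centered in }C}\mathfrak m_\xi\ord_\xi\theta .
\end{equation}
For a space $K$ that is free on $C$, put $\ord_\xi K=\min_{\theta\in K}\ord_\xi\theta$ and
\[
\delta(C,K)=\#\{\theta=1\}-\#\{\theta=0\},\qquad \theta\in K\text{ general}.
\]
The next lemma shows that this difference measures what happens at points missing from $C$. This is how we avoid computing closures.

\begin{lemma}\label{lem:two}
We have $\delta(C,K)=\sum_\xi\mathfrak m_\xi\max(0,\ord_\xi K)$, the sum being over all branches.
\end{lemma}
\begin{proof}
At a branch centered in $C$ we have $\ord_\xi K=0$. At each of the finitely many other branches, $\ord_\xi\theta=\ord_\xi K$ for general $\theta$. Principal divisors have degree zero, so \eqref{eq:length} gives
\[
\#\{\theta=0\}=-\sum_\xi\mathfrak m_\xi\ord_\xi K.
\]
A general element of $K+k\cdot1$ is proportional to $\theta-1$. The same argument therefore gives $\#\{\theta=1\}=-\sum_\xi\mathfrak m_\xi\min(0,\ord_\xi K)$. Now subtract.
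\end{proof}

\subsection{Segre classes}
In \cite{HH} the scheme $X$ is cut out by sections of one line bundle. We cannot assume this, since a complete toric variety may have no nontrivial line bundles. We work instead on a \emph{model} of $Y$, that is, a variety $\Gamma$ with a proper birational morphism $\pi:\Gamma\to Y$. Any finite collection of linear systems $L$ generates invertible sheaves $L\OO_\Gamma\subset k(Y)$ on some model.

\begin{definition}
A \emph{presentation} of $X$ in $Y$ is a pair of linear systems $(\sA,\sB)$ such that, on some model, $\sA\OO_\Gamma$ and $\sB\OO_\Gamma$ are invertible and $\sB\OO_\Gamma=\II_X\cdot\sA\OO_\Gamma$.
\end{definition}

If $X$ is cut out by sections $f_i$ of a globally generated line bundle, take for $\sA$ a generating space of sections and for $\sB$ the span of the $f_i$, both divided by one nonzero section. In general a presentation can be assembled from local equations.

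\begin{lemma}\label{lem:presentation}
Cover $Y$ by finitely many nonempty affine open sets $U_i$. Let $H_i$ be spanned by $1$ and algebra generators of $k[U_i]$, and let $I_i$ be spanned by generators of the ideal of $X\cap U_i$. For all large $e$, a presentation is given by
\[
\sA=\prod_iH_i^e,\qquad \sB=\sum_iI_i\prod_{j\ne i}H_j^e .
\]
\end{lemma}
\begin{proof}
Choose a model on which $\II_X$ and all $H_i$ generate invertible sheaves. As $1\in H_i$, we have $H_i\OO_\Gamma=\OO(D_i)$ with $D_i$ effective. The complement of $D_i$ is the locus where the coordinates of $U_i$ are regular, and this is $\pi^{-1}(U_i)$ because $Y$ is separated. Hence $I_i\OO(-eD_i)$ equals $\II_X\OO_\Gamma$ away from $D_i$, and for large $e$ it is contained in $\II_X\OO_\Gamma$ everywhere. So $\sum_iI_i\OO(-eD_i)=\II_X\OO_\Gamma$. Multiply by $\sA\OO_\Gamma=\OO(e\sum D_i)$.
\end{proof}

Let $\bL=(L_1,\dots,L_j)$ be a list of linear systems, all free on a dense affine open set $Y^\circ\subset Y\setminus X$. Choose a general element of each $L_i$, and let $Y_\bL\subset Y^\circ$ be their zero scheme. Take a model on which the $L_i\OO_\Gamma$ are invertible and $E=\pi^{-1}(X)$ is a Cartier divisor, with projection $\eta:E\to X$. The same elements, viewed as sections of the $L_i\OO_\Gamma$, cut out a scheme $\Gamma_\bL$. By Lemma \ref{lem:general}, every component of $Y_\bL$ or $\Gamma_\bL$ meets the open set where $Y^\circ$ and $\Gamma$ agree. The \emph{polar cycle} and the \emph{Vogel cycle} of $\bL$ are
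\[
[\overline{Y_\bL}]=\pi_*[\Gamma_\bL]\in Z_{r-j}(Y),\qquad V_\bL=\eta_*(E\cdot[\Gamma_\bL])\in Z_{r-1-j}(X).
\]
The same lemma shows that they represent the classes
\begin{equation}\label{eq:classes}
\pi_*\Bigl(\prod_ic_1(L_i\OO_\Gamma)\frown[\Gamma]\Bigr)\qquad\text{and}\qquad \eta_*\Bigl(\prod_ic_1(L_i\OO_\Gamma)\frown[E]\Bigr).
\end{equation}
When $\bL$ consists of $a$ copies of $\sA$ and $b$ copies of $\sB$, we write $Y_{a,b}$ and $V_{a,b}$. The following is a variant of the formulas of van Gastel \cite{vG} and Aluffi \cite{Alu}.

\begin{proposition}\label{prop:segre}
For any presentation $(\sA,\sB)$ of $X$ in $Y$,
\[
s(X,Y)=\sum_{a,b\ge0}(-1)^a\binom{a+b}{a}V_{a,b}\in A_*(X).
\]
The image of this class in $A_*(Y)$ is $\sum_{a+b\ge1}(-1)^{a-1}\binom{a+b}{a}[\overline{Y_{a,b}}]$.
\end{proposition}
\begin{proof}
Put $\alpha=c_1(\sA\OO_\Gamma)$ and $\beta=c_1(\sB\OO_\Gamma)$, so that $c_1(\OO(E))=\alpha-\beta$. By birational invariance \cite[Proposition 4.2]{Ful},
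\[
s(X,Y)=\eta_*\sum_{j\ge0}(\beta-\alpha)^j\frown[E].
\]
Its image in $A_*(Y)$ is $-\pi_*\sum_{j\ge1}(\beta-\alpha)^j\frown[\Gamma]$. Expand both sums and use \eqref{eq:classes}.
\end{proof}

\section{Computing Segre classes}\label{sec:main}

By Proposition \ref{prop:segre}, it remains to find the classes of polar cycles or Vogel cycles by counting. We use polar cycles for toric varieties and Vogel cycles in general.

\subsection{Computing Segre classes in $A_*(T_\Sigma)$}

\begin{convention}
Let $\Sigma$ be any fan in $\mathbb R^n$, and let $T_\Sigma$ be its toric variety, with torus $G=(k^*)^n$. For a cone $\sigma\in\Sigma$ we use the following notation.
\begin{enumerate}
\item $U_\sigma$ is the affine chart and $O(\sigma)$ is its closed orbit.
\item $\Lambda_\sigma=\ZZ^n\cap\operatorname{span}\sigma$, and $G_\sigma\subset G$ is the subtorus with cocharacter lattice $\Lambda_\sigma$.
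\item $m_1,\dots,m_s\in\operatorname{Hom}(\Lambda_\sigma,\ZZ)$ are the primitive inner normals of the facets of $\sigma$.
\item $K_\sigma$ is the span of the functions $t,y^{m_1},\dots,y^{m_s}$ of $(t,y)\in k^*\times G_\sigma$.
\end{enumerate}
Let $h\ge1$ bound the absolute values of the coordinates of the primitive ray generators of $\Sigma$. Degrees of subvarieties of $G$ are those of their closures in $\PP^n$.
\end{convention}

For $D\ge1$ put $R_0=(n^2Dh)^n$. We call $v\in\ZZ^n$ \emph{$D$-admissible} if $|\langle\mu,v\rangle|\ge R_0$ for all nonzero $\mu\in\ZZ^n$ with $|\mu|_\infty\le R_0$. This excludes finitely many affine hyperplanes. For example, $v=(R,R^2,\dots,R^n)$ is $D$-admissible for every integer $R>R_0$, because each $\langle\mu,v\rangle$ is a nonzero multiple of $R$.

In the next two statements, $Z\subset G$ is an affine locally closed subscheme of pure dimension $d$ whose reduced components have degree at most $D$, and $v$ is $D$-admissible.

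\begin{lemma}\label{lem:admissible}
Let $w\in\ZZ^n$ be the vector of orders of the coordinates at a branch of a curve mapping to $Z$. Let $e>0$, and suppose that $u=ev+w$ lies in $\Lambda_\sigma$. Then $\dim\sigma\ge n-d$. If equality holds, then $|\langle m_i,u\rangle|\ge e$ for all $i$.
\end{lemma}
\begin{proof}
Put $c=n-d$; we may assume $c\ge1$. The branch belongs to an irreducible curve, which maps to one component of $Z$. The projection of this component to any $d+1$ coordinates lies in a hypersurface of degree at most $D$. Two monomials of its equation must have the same order at the branch. The difference of their exponents is a nonzero vector orthogonal to $w$, supported on these coordinates, with entries in $[-D,D]$.

The span of these vectors meets every coordinate subspace of dimension $d+1$ nontrivially, so its dimension is at least $c$. Choose $c$ independent ones, $\mu_1,\dots,\mu_c$.

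Let $\tau\in\Sigma$ have dimension less than $c$. Its linear span is generated by fewer than $c$ ray generators, whose pairings with the $\mu_j$ are at most $nDh$ in absolute value. By Cramer's rule, some nonzero combination $\mu=\sum a_j\mu_j$, with integers $|a_j|\le(c-1)!\,(nDh)^{c-1}$, vanishes on $\tau$. It satisfies
\begin{equation}\label{eq:mu}
nh|\mu|_\infty\le c!\,(nDh)^c\le R_0,\qquad |\langle\mu,u\rangle|=e|\langle\mu,v\rangle|\ge eR_0 .
\end{equation}
In particular $u\notin\Lambda_\tau$, which proves the first assertion.

If $\dim\sigma=c$, take for $\tau$ the facet with normal $m_i$. Then $\mu$ restricts to $\lambda m_i$ on $\Lambda_\sigma$ for an integer $\lambda$. Evaluating at a ray generator of $\sigma$ outside $\tau$ gives $|\lambda|\le nh|\mu|_\infty\le R_0$. So \eqref{eq:mu} gives $|\langle m_i,u\rangle|\ge e$.
\end{proof}

For a general point $\gamma\in G$, define the monomial map
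\[
\phi_\sigma:k^*\times G_\sigma\to G,\qquad \phi_\sigma(t,y)=t^{-v}\gamma\,y .
\]

\begin{proposition}\label{prop:toric}
If $\dim\sigma=n-d$, then $\phi_\sigma^{-1}(Z)$ is empty or of pure dimension one. The closure of $Z$ has class
\[
[\overline Z]=\sum_{\dim\sigma=n-d}\delta\bigl(\phi_\sigma^{-1}(Z),K_\sigma\bigr)\,[\overline{O(\sigma)}]\in A_d(T_\Sigma).
\]
\end{proposition}
\begin{proof}
Let $\mathcal Z^\circ$ be the image of $k^*\times Z$ under $(t,z)\mapsto(t,t^vz)$, and let $\mathcal Z$ be its scheme-theoretic closure in $\PP^1\times T_\Sigma$. It is flat over $\PP^1$, and its fibre over $1$ is $\overline Z$. Hence $[\overline Z]=[\mathcal Z_0]$ in $A_d(T_\Sigma)$, where $\mathcal Z_0$ is the fibre over $0$.

A point of $\mathcal Z_0\cap O(\tau)$ is the center of a branch of some curve in $\mathcal Z^\circ$. At this branch $t$ has order $e>0$, and the order vector $ev+w$ of $t^vz$ lies in $\tau$. By Lemma \ref{lem:admissible}, $\dim\tau\ge n-d$. Thus $\mathcal Z_0$ lies in the union of the orbits of dimension at most $d$, and
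\[
[\mathcal Z_0]=\sum_{\dim\sigma=n-d}c_\sigma[\overline{O(\sigma)}]
\]
for some integers $c_\sigma\ge0$.

Fix $\sigma$ of dimension $n-d$. The quotient map $G\to G/G_\sigma=O(\sigma)$ extends to a retraction $U_\sigma\to O(\sigma)$. Let $\mathcal C$ be the fibre of
\[
\mathcal Z\cap(\bbA^1\times U_\sigma)\longrightarrow O(\sigma)
\]
over the image of $\gamma$. As $\gamma$ is general, $\mathcal C$ is empty or of pure dimension one. As $\dim(\mathcal Z\setminus\mathcal Z^\circ)\le d$, the open subscheme $\mathcal C\cap\mathcal Z^\circ$ is dense in $\mathcal C$. The map $(t,y)\mapsto(t,\gamma y)$ identifies this open subscheme with $C=\phi_\sigma^{-1}(Z)$.

The scheme $\mathcal Z_0\cap U_\sigma$ is supported on $O(\sigma)$, so it is finite over $O(\sigma)$ of generic rank $c_\sigma$. By generic flatness, $t$ is a nonzerodivisor on $\mathcal C$ and $\#(\mathcal C\cap\{t=0\})=c_\sigma$.

For a branch $\xi$ of $C$, let $e_\xi=\ord_\xi t$ and let $u_\xi\in\Lambda_\sigma$ be the order vector of $y$. The branch is centered in $\mathcal C\cap\{t=0\}$ exactly when $e_\xi>0$ and $u_\xi\in\sigma$. So \eqref{eq:length} gives
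\[
c_\sigma=\sum_{e_\xi>0,\ u_\xi\in\sigma}\mathfrak m_\xi e_\xi .
\]
On the other hand,
\[
\ord_\xi K_\sigma=\min\bigl(e_\xi,\langle m_1,u_\xi\rangle,\dots,\langle m_s,u_\xi\rangle\bigr).
\]
This equals $e_\xi$ for the branches in the sum, by Lemma \ref{lem:admissible}, and it is at most $0$ for all others. Lemma \ref{lem:two} now gives $c_\sigma=\delta(C,K_\sigma)$.
\end{proof}

Let $X\subset Y\subset T_\Sigma$. After replacing $T_\Sigma$ by the smallest orbit closure containing $Y$, which is again toric, we may assume that $Y$ meets $G$. Let $\II_Y\subset k[G]$ be the ideal of $Y\cap G$. Choose a presentation $(\sA,\sB)$. After multiplying both systems by a common denominator, their elements are restrictions of polynomials of degree at most some $\Delta\ge1$. Let $v$ be $D$-admissible for $D=\deg(Y\cap G)\Delta^r$.

\begin{theorem}\label{thm:toric}
Choose general elements $P_i\in\sA$, $Q_j\in\sB$ and $\theta_\sigma\in K_\sigma$. For $\epsilon\in\{0,1\}$ and $\dim\sigma=n-r+a+b$, put
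\[
g^\epsilon_{\sigma,a,b}=\dim_k\frac{k[G_\sigma][t^{\pm1},z]}{\phi_\sigma^*\bigl(\II_Y+\langle P_1,\dots,P_a,Q_1,\dots,Q_b\rangle\bigr)+\langle1-z\,\phi_\sigma^*(P_0Q_0),\ \theta_\sigma-\epsilon\rangle}.
\]
These numbers are finite, and in the integral Chow group $A_*(T_\Sigma)$,
\[
s(X,Y)=\sum_{1\le a+b\le r}(-1)^{a-1}\binom{a+b}{a}\sum_{\dim\sigma=n-r+a+b}\bigl(g^1_{\sigma,a,b}-g^0_{\sigma,a,b}\bigr)[\overline{O(\sigma)}].
\]
\end{theorem}
\begin{proof}
Both systems are free on $Y^\circ=\{P_0Q_0\ne0\}\subset Y\cap G$. Hence $\II_X\OO_\Gamma$ is the unit ideal over $Y^\circ$, and $Y^\circ$ misses $X$. The scheme $Y_{a,b}\subset Y^\circ$ is affine of pure dimension $r-a-b$, or empty. By B\'ezout's inequality its reduced components have degree at most $D$. The displayed algebra is the coordinate ring of $\phi_\sigma^{-1}(Y_{a,b})\cap\{\theta_\sigma=\epsilon\}$. By Proposition \ref{prop:toric} the inner sum is $[\overline{Y_{a,b}}]$, and Proposition \ref{prop:segre} finishes the proof.
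\end{proof}

\begin{remark}
Each cone contributes at most $2(r+1)$ systems, in $\dim\sigma+2$ unknowns. The fan is never subdivided, and no basis of the Chow group is chosen. In characteristic zero all solutions are simple, by Bertini's theorem and generic smoothness, so it is enough to count distinct solutions.
\end{remark}

\subsection{Computing Segre classes in $N_*(T)$}

Let $T$ now be any scheme. We first specify the counts that we allow.

\begin{definition}\label{def:test}
A \emph{test} for $d$-cycles on $T$ consists of a locally closed subvariety $S\subset T$, an affine variety $W$ flat over $S$ of some relative dimension $e$, and linear systems $L_1,\dots,L_{d+e}$ free on $W$. It defines a homomorphism $g:Z_d(T)\to\ZZ$. If $Z$ is a subvariety whose generic point lies in $S$, then $g(Z)$ is the number of common zeros on $W\times_S(Z\cap S)$ of general elements of the $L_i$. Otherwise $g(Z)=0$.

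The test is \emph{simple} if $W=S$ and all $L_i$ equal one system $L$ containing $1$. We then denote it by $(S,L)$.
\end{definition}

The projective degrees of \cite{HH} and the numbers in Theorem \ref{thm:toric} are values of tests at polar cycles. Our formula will use only simple tests, and its optimality will be proved against all tests.

Tests satisfy a projection formula. Let $\psi:Z\to T$ be proper, with $Z$ a variety of dimension $d$, and let $Z^\circ$ be a dense open subset mapping into $S$. Then
\begin{equation}\label{eq:projection}
g(\psi_*[Z])=\#\{l_1=\dots=l_{d+e}=0\text{ on }W\times_SZ^\circ\},\qquad l_i\in L_i\text{ general}.
\end{equation}
Indeed, by Lemma \ref{lem:general} both sides vanish if $\dim\psi(Z)<d$. Otherwise all zeros lie over a dense open subset of $\psi(Z)$ over which $Z^\circ$ is finite and flat.

\begin{definition}\label{def:num}
Let $\Num_d(T)\subset A_d(T)$ be generated by the classes $f_*(\nu|_{M^\circ})$, where $M$ is a smooth projective variety, $\nu\in A_d(M)$ is numerically trivial, $M^\circ\subset M$ is open, and $f:M^\circ\to T$ is proper. Put $N_d(T)=A_d(T)/\Num_d(T)$.
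\end{definition}

For smooth projective $T$ this is the usual numerical group, by the projection formula. In general it is the finest extension of numerical equivalence compatible with proper pushforward and restriction to open sets. A definition through desingularizations in the same spirit is given by Banerjee and Park \cite{BP}. Note that $N_d(T)$ can have torsion, unlike the groups defined by pairing with Chern classes.

\begin{proposition}\label{prop:tests}
For each $d$ there are finitely many simple tests $g=(g_1,\dots,g_m)$ and a power $q$ of $p$ such that every $z\in Z_d(T)$ with $g(z)=0$ satisfies $qz\in\Num_d(T)$.
\end{proposition}
\begin{proof}
We find a nonempty open subvariety $S\subset T_{\mathrm{red}}$, and simple tests on $S$, that work for cycles all of whose components meet $S$. These tests ignore components contained in $T\setminus S$, and tests on $T\setminus S$ ignore the others. The proposition then follows by Noetherian induction.

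Every projective variety is the image of a smooth projective variety under a generically finite map whose degree is a power of $p$. This is due to Hironaka \cite{Hir} in characteristic zero and to Temkin \cite{Tem} in general. Together with Chow's lemma, it provides a smooth projective variety $M$, an open set $M^\circ\subset M$ and a proper map $f:M^\circ\to T$ that is generically finite onto a component of $T$, of degree a power $q$ of $p$. Let $S$ be a dense affine open subset of this component, disjoint from the other components, over which $f$ is finite and flat. We shall shrink $S$ finitely many times.

For a $d$-cycle $z$ whose components meet $S$, let $\widetilde z$ be the closure in $M$ of the flat pullback of $z|_S$. Then $f_*(\widetilde z|_{M^\circ})=qz$. Cycles on $M$ modulo numerical equivalence form a finitely generated group \cite[Example 19.1.4]{Ful}. So it suffices to prove, for one class $c\in A^d(M)$ at a time, that after shrinking $S$ the function
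\[
z\longmapsto\int c\frown\widetilde z
\]
is a rational linear combination of simple tests on $S$.

The fibres of $f$ define a morphism from $S$ to the Hilbert scheme of $q$ points on $M$. Choose a projective compactification $\overline S$ of $S$ to which it extends. The universal family gives a finite flat map $\varphi:\widetilde S\to\overline S$ and a map $\rho:\widetilde S\to M$. Choose $\kappa\in K^0(M)_\QQ$ with $\ch(\kappa)=c$ \cite[Example 15.2.16]{Ful}, and put $\zeta=\varphi_*\rho^*\kappa\in K^0(\overline S)_\QQ$.

For a subvariety $Z\subset\overline S$ we have $\chi(Z,\zeta)=\chi(\varphi^{-1}Z,\rho^*\kappa)$. Riemann--Roch for singular schemes \cite[\S18.3]{Ful} turns this into
\[
\int\ch(\zeta)\frown\Td(Z)=\int\rho^*c\frown\Td(\varphi^{-1}Z),
\]
where each Todd class is the fundamental class plus terms of lower dimension. The right side vanishes if $\dim Z<d$. By induction on $j$, it follows that $\ch_j(\zeta)$ has degree zero on all $j$-cycles for $j<d$. Taking $\dim Z=d$ then gives
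\begin{equation}\label{eq:descend}
\int c\frown\widetilde z=\int\ch_d(\zeta)\frown\overline z,
\end{equation}
where $\overline z$ is the closure of $z|_S$ in $\overline S$.

The class $\zeta$ involves finitely many vector bundles. Replace $\overline S$ by the closure of a rational section of the fibre product of their flag bundles, and shrink $S$ accordingly. Equation \eqref{eq:descend} still holds, and $\ch_d(\zeta)$ is now a rational combination of powers $x^d$ of divisor classes. For an ample class $y$, the expression $(x+jy)^d$ is polynomial in $j$. Interpolating at large $j$ writes $x^d$ as a rational combination of classes $c_1(\mathcal H)^d$ with $\mathcal H$ very ample.

For each such $\mathcal H$, choose a nonzero section $s$ and shrink $S$ so that $s$ has no zero on it. By Lemma \ref{lem:general}, $\int c_1(\mathcal H)^d\frown\overline z$ is the value at $z$ of the simple test $(S,H^0(\overline S,\mathcal H)/s)$.
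\end{proof}

We next evaluate a simple test $(S,L)$ at a Vogel cycle, without finding equations for the cycle. Let $\psi:X\to T$ be proper and let $\bL$ be a list of $r-1-d$ linear systems on $Y$. Partition $\psi^{-1}(S)$ into finitely many reduced subschemes $S'$, each closed in an affine open set $U\subset Y$. For each piece choose the following finite-dimensional subspaces of $k[U]$:
\begin{enumerate}
\item $H$, spanned by $1$ and the coordinates of a closed embedding of $U$ in affine space;
\item $I$ and $J$, spanned by generators of the ideals of $X\cap U$ and of $S'$;
\item $L'$, containing $1$ and restricting onto $\psi^*L$ on $S'$.
\end{enumerate}
Let $C_{S'}\subset Y_\bL\cap U$ be the curve cut out by $d$ general elements of $L'$.

\begin{proposition}\label{prop:vogel}
Suppose that, for every piece, the reduced components of $C_{S'}$ have degree at most $D\ge1$ and the elements of $I$ have degree at most $\Delta\ge1$ in the coordinates of $U$. For every integer $R\ge D\Delta$, the test $g=(S,L)$ satisfies
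\[
g(\psi_*V_\bL)=\sum_{S'}\delta\bigl(C_{S'},(I+J^R)H^R\bigr).
\]
\end{proposition}

B\'ezout's inequality supplies a value of $D$ independent of the general choices.

\begin{proof}
Fix a piece $S'$, and let $l_1,\dots,l_d$ be the chosen elements of $L'$. On $\pi^{-1}(U)$ consider
\[
\omega=E\cdot\dv(l_1)\cdots\dv(l_d)\cdot[\Gamma_\bL].
\]
The supports meet in a finite set, so $\omega$ is a zero-cycle, independent of the order of the divisors \cite[\S2.4]{Ful}. We compute the degree of its part over $S'$ in two ways.

Intersecting with $E$ first gives $\pi_*\omega=\dv(l_1)\cdots\dv(l_d)\cdot V_\bL|_U$. A component of $V_\bL$ whose generic point is not in $S'$ meets $S'$ in dimension less than $d$, and so contributes no point of $S'$. A component $Z$ whose generic point is in $S'$ contributes its coefficient times $g(\psi_*[Z])$, by \eqref{eq:projection}. Summed over all pieces, the degrees therefore give $g(\psi_*V_\bL)$.

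Intersecting with the $\dv(l_i)$ first gives a curve with the same branches and multiplicities as $C_{S'}$, by Lemma \ref{lem:general}. Since $\pi$ is proper and $I$ generates the ideal of $E$ over $U$, the degree over $S'$ is
\[
\sum_{\xi\text{ centered in }S'}\mathfrak m_\xi\ord_\xi I .
\]

It remains to compare this sum with Lemma \ref{lem:two}. The system $K=(I+J^R)H^R$ is free on $C_{S'}$ because $I$ is. Every branch has $\ord_\xi I\le D\Delta\le R$, since a polynomial of degree at most $\Delta$ has total pole order at most $D\Delta$ on each component. There are three cases.
\begin{itemize}
\item If $\xi$ is centered in $S'$, then $\ord_\xi H=0$ and $\ord_\xi J\ge1$, so $\ord_\xi K=\ord_\xi I\ge0$.
\item If $\xi$ is centered in $U\setminus S'$, then $\ord_\xi H=\ord_\xi J=0$, so $\ord_\xi K=0$.
\item If $\xi$ has no center in $U$, then $\ord_\xi H\le-1$, so $\ord_\xi K\le\ord_\xi I-R\le0$.
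\end{itemize}
Thus the sum equals $\delta(C_{S'},K)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be any scheme over an algebraically closed field of characteristic zero, and let $d\ge0$. There are simple tests $g=(g_1,\dots,g_m)$ and a homomorphism $\Phi$ from the lattice $g(Z_d(T))\subset\ZZ^m$ onto $N_d(T)$, depending only on $T$ and $d$, with the following property. For every variety $Y$ of dimension $r$, every closed subscheme $X\ne Y$ with a presentation, and every proper morphism $\psi:X\to T$,
\begin{equation}\label{eq:main}
\psi_*\{s(X,Y)\}_d=\Phi\Biggl(\,\sum_{a+b=r-1-d}(-1)^a\binom{a+b}{a}\,g(\psi_*V_{a,b})\Biggr)\quad\text{in }N_d(T).
\end{equation}
Each entry of $g(\psi_*V_{a,b})$ is the signed sum of solution counts on $Y\setminus X$ given by Proposition \ref{prop:vogel}. In positive characteristic the same formula holds with $\Phi$ taking values in $N_d(T)[1/p]$.
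\end{theorem}
\begin{proof}
Take the tests of Proposition \ref{prop:tests}. By that proposition, sending $g(z)$ to the class of $z$ gives a well-defined homomorphism $\Phi$. Apply it to the pushforward of the first formula in Proposition \ref{prop:segre}.
\end{proof}

To evaluate $\Phi$, fix cycles $z_1,\dots,z_l$ whose test vectors form a basis of the lattice. Writing the vector in \eqref{eq:main} in this basis expresses the Segre class as an integer combination of the $z_i$.

\section{The scope of the method}\label{sec:scope}

\subsection{Numerical equivalence is optimal}
We now show that no other choice of tests improves Theorem \ref{thm:main}.

\begin{theorem}\label{thm:blind}
Let $g$ be any finite list of tests for $d$-cycles on $T$. Every class in $\Num_d(T)$ is represented by a cycle $z$ with $g(z)=0$.
\end{theorem}
\begin{proof}
It suffices to treat a generator $f_*(\nu|_{M^\circ})$. By Chow's moving lemma \cite{Rob}, $\nu$ has a representative $z'$ meeting finitely many given subvarieties of $M$ properly. For each test $(S,W,L_i)$ we specify closed subsets of $M$ such that the test vanishes at $z=f_*(z'|_{M^\circ})$ whenever $z'$ meets their components properly.

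If $f^{-1}(S)$ is not dense, take its closure. No component of $z'$ then has its generic point over $S$, so the test vanishes.

Otherwise choose a dense affine open set $O\subset f^{-1}(S)$, and put $W_O=W\times_SO$. This scheme is affine and flat over $O$ of relative dimension $e$. Embed it as a dense open subscheme of a projective scheme $\overline W$ to which the projection to $M$ and the maps given by the $L_i$ extend. Write $\rho:\overline W\to M$ for the projection, $h_i$ for the hyperplane class of $L_i$, and $\partial=\overline W\setminus W_O$. The closed sets
\[
M_j=\{x\in M:\dim(\partial\cap\rho^{-1}(x))\ge j\},\qquad j\ge0,
\]
satisfy $\dim M_j+j\le\dim\partial<\dim M+e$ when nonempty. We take these sets together with $M\setminus O$.

Let $Z$ be a component of $z'$. It meets $O$, and
\[
\dim(\partial\cap\rho^{-1}Z)\le\max_j\,(d+\dim M_j-\dim M+j)<d+e .
\]
The refined product $[\overline W]\cdot_\rho[Z]\in A_{d+e}(\rho^{-1}Z)$ of \cite[\S8.1]{Ful} restricts on $W_O$ to the flat pullback of $[Z\cap O]$. By the dimension bound, it is the closure of this pullback. Lemma \ref{lem:general} and \eqref{eq:projection} now show that the value of the test at $z$ is
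\[
\int h_1\cdots h_{d+e}\frown\bigl([\overline W]\cdot_\rho\nu\bigr)=\int\rho_*\bigl(h_1\cdots h_{d+e}\frown[\overline W]\bigr)\cdot\nu .
\]
This is zero because $\nu$ is numerically trivial.
\end{proof}

\begin{corollary}\label{cor:optimal}
In characteristic zero, the following are equivalent for a quotient $B$ of $A_d(T)$.
\begin{enumerate}
\item For some finite list of tests $g$ and some homomorphism $\Phi:g(Z_d(T))\to B$, formula \eqref{eq:main} always holds in $B$.
\item For some finite list of tests, effective $d$-cycles with the same test values have the same class in $B$.
\item The map $A_d(T)\to B$ factors through $N_d(T)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), and let $Z\subset T$ be a subvariety of dimension $d$. Take $X=Z\times\{0\}$ in $Y=Z\times\bbA^1$. Then $s(X,Y)=V_{0,0}=[Z]$, so $[Z]=\Phi(g(Z))$ in $B$, and (2) follows. Assume (2). Writing the cycle in Theorem \ref{thm:blind} as a difference of effective cycles shows that $\Num_d(T)$ maps to zero, which is (3). Finally, (3) implies (1) by Theorem \ref{thm:main}.
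\end{proof}

Condition (2) shows that a nonlinear use of the counts does not help. Since $s(Z,Z)=[Z]$, the obstruction is already present for pairs $X\subset Y$ inside $T$.

\subsection{Computing Segre classes in $A_*(T)$}
By Corollary \ref{cor:optimal}, counting gives the full class in $A_*(T)$ in characteristic zero exactly when $\Num_*(T)=0$. It gives the class in $A_*(T)_\QQ$ exactly when $\Num_*(T)$ is torsion.

\begin{theorem}\label{thm:chow}
Let $T$ be a scheme.
\begin{enumerate}
\item Suppose that $T$ has a finite filtration by closed subsets whose successive differences are isomorphic, as reduced schemes, to open subsets of affine spaces. Then $\Num_*(T)=0$.
\item Let $k$ be uncountable. Then $\Num_*(T)$ is torsion if and only if $A_*(T)_\QQ$ is finite-dimensional. If this fails and $T$ is a variety, the classes $s(X,T)$ take uncountably many values in $A_*(T)_\QQ$.
\item Let $k$ be uncountable and let $T$ be a smooth projective variety. Then $\Num_*(T)=0$ if and only if $A_*(T)$ is a free abelian group of finite rank.
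\end{enumerate}
\end{theorem}

Part (1) applies whenever a connected solvable linear group acts with finitely many orbits, since each orbit is a product of copies of $\bbA^1$ and $k^*$. This includes toric, spherical and Schubert varieties. The last assertion of (2) does not depend on Definition \ref{def:test}: in that case no finite lists of integers can encode all the Segre classes.

\begin{proof}
Consider the following condition, with integral or rational coefficients:
\begin{equation}\label{eq:onto}
A_*(T)\to A_*(T_{k(W)})\text{ is surjective for every variety }W.
\end{equation}
We first show that it forces $\Num_*(T)=0$ with the same coefficients.

Condition \eqref{eq:onto} implies that exterior products generate $A_*(M\times T)$ for every $M$. To see this, take a subvariety of $M\times T$ dominating a subvariety $W\subset M$. Its generic fibre has the class of some $b\in A_*(T)$. By the localization sequence, its class differs from $[W]\times b$ by a class supported over a proper closed subset of $W$. Now induct on $\dim W$.

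Let $M,M^\circ,f,\nu$ be as in Definition \ref{def:num}. The graph $\Gamma_f$ is closed in $M\times T$ because $f$ is proper. Write $[\Gamma_f]=\sum a_i\times b_i$. The projection formula \cite[Proposition 8.1.1]{Ful} gives
\begin{equation}\label{eq:graph}
f_*(\nu|_{M^\circ})=(\pr_T)_*\bigl([\Gamma_f]\cdot_{\pr_M}\nu\bigr)=\sum_i\Bigl(\int a_i\cdot\nu\Bigr)b_i,
\end{equation}
and this vanishes since $\nu$ is numerically trivial.

(1) Over any field, the Chow group of an open subset of affine space is generated by its fundamental class. So \eqref{eq:onto} follows from the localization sequence.

(2) Suppose that $A_*(T)_\QQ$ is countable, and let $x\in A_*(T_{k(W)})_\QQ$. Choose a countable algebraically closed field $k_0\subset k$ over which $T$, $W$, $x$ and representatives of all classes in $A_*(T)_\QQ$ are defined. Then $x$ comes from a class $x_0$ over $F_0=k_0(W)$. Since $k$ is uncountable, there is a $k_0$-embedding $F_0\to k$.

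Extension of an infinite ground field is injective on rational Chow groups. For a finite extension one pushes forward, for a simple transcendental extension one specializes the variable, and in general one passes to the limit. By the choice of $k_0$, the image of $x_0$ in $A_*(T)_\QQ$ comes from a class over $k_0$. By injectivity so does $x_0$, and hence so does $x$. Thus \eqref{eq:onto} holds rationally, and $\Num_*(T)$ is torsion.

If $\Num_*(T)$ is torsion, then $A_*(T)_\QQ=N_*(T)_\QQ$ is finite-dimensional by Proposition \ref{prop:tests}, and therefore countable. So the three conditions are equivalent. Finally, let $T$ be a variety. For a subvariety $Z$, the class $s(Z,T)$ is a positive multiple of $[Z]$ plus terms of lower dimension \cite[\S4.3]{Ful}. These classes therefore span $A_*(T)_\QQ$. If that space is uncountable, there are uncountably many of them.

(3) The usual numerical group of a smooth projective variety is free of finite rank, which gives one direction. Conversely, if $A_*(T)$ is free of finite rank, then $\Num_*(T)$ is torsion by (2), and hence zero.
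\end{proof}

\begin{remark}
Formula \eqref{eq:graph} holds for every class on $M$. So when \eqref{eq:onto} holds, the proof of Proposition \ref{prop:tests} needs only the classes $a_i$ in place of generators of the numerical group of $M$, and \eqref{eq:graph} then gives $\Phi$ explicitly.
\end{remark}

\section{Intersection theory}\label{sec:intersection}

Let $X_1,X_2$ be subvarieties of a smooth variety $Y$. In \cite[Theorems 4.1 and 4.2]{HH}, the product $X_1\cdot_YX_2$ is pushed forward to a smooth projective toric variety. It is assumed there that the tangent bundle $TY$ extends to the toric variety, or that $Y$ is a complete intersection. Neither assumption is needed here, because Proposition \ref{prop:vogel} allows arbitrary lists of linear systems.

Put $X=X_1\cap X_2$, embedded diagonally in $X_1\times X_2$. We exclude the trivial case in which $X_1=X_2$ is a point. Choose a presentation $(\sA,\sB)$ of $X$ in $X_1\times X_2$, and a model $\Gamma$ for it. By Chow's lemma we may take $\Gamma$ quasi-projective. After passing to the closure of a rational section of a flag bundle, we may also assume that the pullback of $TY$ through $X_1$ has a filtration with line bundle quotients.

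Each quotient is a ratio of two very ample bundles, so it has the form $\sA_i\OO_\Gamma\otimes(\sB_i\OO_\Gamma)^{-1}$ for linear systems $\sA_i,\sB_i$. Write $\alpha,\beta,\alpha_i,\beta_i$ for the first Chern classes of the sheaves generated by $\sA,\sB,\sA_i,\sB_i$. A monomial in these symbols corresponds to a list $\bL$ of linear systems. Let $c_\bL\in\ZZ$ be its coefficient in the formal power series
\[
\frac{\prod_i(1+\alpha_i-\beta_i)}{1+\alpha-\beta}.
\]

\begin{theorem}
In $A_*(X_1\cap X_2)$ we have
\[
X_1\cdot_YX_2=\sum_\bL c_\bL V_\bL,
\]
the sum being over monomials of degree $\dim Y-1$. Consequently, for any proper $\psi:X_1\cap X_2\to T$, and with $g$ and $\Phi$ as in Theorem \ref{thm:main} for the expected dimension,
\[
\psi_*(X_1\cdot_YX_2)=\Phi\Bigl(\sum_\bL c_\bL\,g(\psi_*V_\bL)\Bigr),
\]
where the test values are given by Proposition \ref{prop:vogel}. In characteristic zero this determines the product in $A_*(T)$ whenever $\Num_*(T)=0$, and in particular for every toric variety $T$.
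\end{theorem}
\begin{proof}
The normal bundle of the diagonal of $Y$ is $TY$. By \cite[Proposition 6.1 and \S8.1]{Ful}, the product is the part of dimension $\dim X_1+\dim X_2-\dim Y$ of
\[
c(TY|_X)\frown s(X,X_1\times X_2)=\eta_*\Bigl(\frac{\prod_i(1+\alpha_i-\beta_i)}{1+\alpha-\beta}\frown[E]\Bigr).
\]
Since $E$ has pure dimension $\dim X_1+\dim X_2-1$ or is empty, this part comes from the monomials of degree $\dim Y-1$. By \eqref{eq:classes}, each of them contributes $c_\bL V_\bL$. The second formula follows from the definition of $\Phi$, and the last assertion follows from Theorem \ref{thm:chow}.
\end{proof}

\end{document}
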